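# The ALOHA interference correlation formula from a coin toss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganti and Haenggi computed the spatio-temporal correlation coefficient of the interference in a Poisson ALOHA network. We prove their formula directly from the definition of the Poisson process. Double the density and toss a fair coin at each node. Two distinct nodes are as likely to show heads–heads as heads–tails, and summing this observation over pairs of nodes gives the formula. No second-order property of the Poisson process is quoted, not even the variance of a Poisson random variable.

## 1. The theorem

Let $\Phi$ be a Poisson process of density $\lambda>0$ in $\mathbb R^2$. This means that the numbers of nodes in disjoint bounded Borel sets $D_i$ are independent Poisson variables with means $\lambda|D_i|$.

Let $t_x(k)\in\{0,1\}$ indicate that node $x$ transmits in slot $k$, which happens with probability $p\in(0,1]$. The fading coefficient $h_{xu}(k)$ from $x$ to a location $u$ in slot $k$ is distributed as a random variable $h\ge0$ with $\mathbb Eh=1$. All these variables are independent of each other and of the node positions. The path loss is a Borel function $g\ge0$ with $0<\int g<\infty$, where all integrals are over $\mathbb R^2$. The interference at $u$ in slot $k$ is

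$$
I_k(u)=\sum_{x\in\Phi}t_x(k)\,h_{xu}(k)\,g(x-u).
$$

**Theorem** (Ganti and Haenggi [1, Lemma 1]). *The variance of $I_k(u)$ is finite if and only if $\mathbb E[h^2]$ and $\int g^2$ are finite. In that case, for all $u,v$ and all $k\ne l$, the correlation coefficient of $I_k(u)$ and $I_l(v)$ is*

$$
\zeta(u,v)=\frac{p\int g(x-u)\,g(x-v)\,dx}{\mathbb E[h^2]\int g(x)^2\,dx}.\tag{1}
$$

In [1], $g$ is also assumed radial and decreasing. Neither assumption is needed. For radial $g$, a translation and a rotation turn the integral in the numerator into $\int g(x)\,g(x-\|u-v\|e_1)\,dx$ with $e_1=(1,0)$, which is the form given in [1]. The two finiteness conditions are implicit there, since the correlation coefficient is undefined without them.

## 2. Known proofs and what is new

The content of the theorem is the classical covariance formula for Poisson sums, the second-order part of Campbell's theorem. Once that formula is granted, only a substitution remains. Quoting it therefore hides the proof, so we compare arguments that start from the definition above. I know of three standard routes.

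1. **Product densities.** Show that the second-order product density of $\Phi$ is $\lambda^2$, for example by proving the Mecke equation and iterating it [2, Chapter 4]. Then evaluate the off-diagonal sums as double integrals and cancel them against the product of the means. Ganti and Haenggi take this route, quoting the product density. Later extensions make the same computation, including [3, Theorem 1] and the 2026 paper [4, Section IV].

2. **Transforms.** Prove the exponential formula for Poisson sums by approximation with simple functions, and prove the marking theorem to accommodate fading and ALOHA. Then differentiate twice and polarize [5, Chapters 3 and 5].

3. **Random sums.** Restrict to a bounded window and show that, given their number $N$, the nodes in it are independent and uniform. Compute the conditional moments, average them using $\mathbb E[N(N-1)]=(\mathbb EN)^2$, and let the window grow to the whole plane. This is Rice's method for shot noise [6], and it is the most elementary of the three.

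**What is new** is the derivation of the covariance formula from the coin identity (5) below. Each route above evaluates a second-order quantity from which the product of the means is then removed. Here the product of the means appears directly, as the expectation of a product of two independent variables, and only first moments are ever evaluated.

The proof needs no product density, Palm calculus, transform or differentiation. Compared with route 3, a two-colour splitting replaces conditional uniformity. The single identity (5) then replaces all three remaining steps: the conditional moments, the Poisson second moment and the limit over windows. Every term in (5) is nonnegative, so summing it requires no convergence estimate.

The splitting property in Step 1 is the classical colouring theorem [5, Chapter 5], and we include its proof. Splitting is also known to characterize the Poisson process (Fichtner [7]). Nehring [8] obtained that characterization from the Mecke formula, and his work is the closest antecedent I know. Cross-correlating the two halves of a split stream to remove the self-term is familiar in optics from the Hanbury Brown–Twiss experiment [9]. I have not seen the argument below in the literature, although an argument this short may be folklore.

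## 3. The proof

Give the nodes independent copies $M_x$ of a random mark $M$, independent of the positions. In our application, the mark lists the node's transmission indicators and fading coefficients. A *score* is a nonnegative measurable function $a_x=a(x,M_x)$ of a node and its mark. Expectations take values in $[0,\infty]$, with $0\cdot\infty=0$.

Like every proof, ours uses the formula for the mean:

$$
\mathbb E\sum_{x\in\Phi}a_x=\lambda\int\mathbb E\,a(x,M)\,dx.\tag{2}
$$

This just restates that the density is $\lambda$. Averaging over the marks reduces it to functions of $x$ alone. For indicators of bounded sets it is part of the definition, and linearity and monotone convergence give the rest.

**Lemma.** *For scores $a,b$ and a set $X$ of nodes, write $A(X)=\sum_{x\in X}a_x$ and $B(X)=\sum_{x\in X}b_x$. Then*

$$
\mathbb E[A(\Phi)B(\Phi)]=\mathbb EA(\Phi)\;\mathbb EB(\Phi)+\mathbb E\sum_{x\in\Phi}a_xb_x.\tag{3}
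$$

*Proof.* Take a marked Poisson process $\Psi$ of density $2\lambda$ and toss an independent fair coin at each node. Let $H$ and $T$ be the sets of nodes showing heads and tails.

**Step 1: $H$ and $T$ are independent copies of $\Phi$.** Let $D$ be a bounded Borel set and put $\mu=\lambda|D|$. The probability that $D$ contains $i$ heads and $j$ tails is

$$
e^{-2\mu}\frac{(2\mu)^{i+j}}{(i+j)!}\binom{i+j}{i}2^{-i-j}
=\frac{e^{-\mu}\mu^i}{i!}\cdot\frac{e^{-\mu}\mu^j}{j!}.\tag{4}
$$

Disjoint sets have independent counts and independent coins. Hence, for any finite disjoint family, all the head and tail counts are independent Poisson variables with the required means. Any finite family of sets can be refined to a disjoint one, so $H$ and $T$ are independent Poisson processes of density $\lambda$. The marks are independent of positions and coins, so they may be attached after the split.

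**Step 2: the coin identity.** Condition on $\Psi$ and its marks, so that only the coins are random. For all $x,y\in\Psi$,

$$
\boxed{\;\mathbb P(x\in H,\ y\in H)=\mathbb P(x\in H,\ y\in T)+\mathbf 1_{\{x=y\}}\,\mathbb P(x\in H).\;}\tag{5}
$$

For $x\ne y$ this says $\frac14=\frac14+0$, and for $x=y$ it says $\frac12=0+\frac12$. Multiply by $a_xb_y$, sum over $x,y\in\Psi$, and average over $\Psi$ and its marks. All terms are nonnegative, so

$$
\mathbb E[A(H)B(H)]=\mathbb E[A(H)B(T)]+\mathbb E\sum_{x\in H}a_xb_x .
$$

By Step 1, this is (3). ∎

*Proof of the theorem.* Take

$$
a_x=t_x(k)\,h_{xu}(k)\,g(x-u),\qquad b_x=t_x(l)\,h_{xv}(l)\,g(x-v).
$$

Then $A(\Phi)=I_k(u)$ and $B(\Phi)=I_l(v)$, and by (2) both have the finite mean $\lambda p\int g$. Apply (3) to the pairs $(a,a)$ and $(a,b)$, and evaluate the last term by (2). Since $t_x(k)^2=t_x(k)$ and different slots are independent,

$$
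\operatorname{Var}I_k(u)=\lambda p\,\mathbb E[h^2]\int g^2,
\qquad
\operatorname{Cov}\big(I_k(u),I_l(v)\big)=\lambda p^2\int g(x-u)\,g(x-v)\,dx .
$$

The first identity holds in $(0,\infty]$, which gives the finiteness criterion. It also shows that the variance does not depend on $k$ or $u$. When the variance is finite, dividing the covariance by it gives (1). ∎

## 4. The other conclusions of Ganti and Haenggi

The proof of the theorem is now complete. We record the remaining conclusions of [1] for completeness.

**Temporal correlation** [1, Corollary 2]. Setting $u=v$ in (1) gives $\zeta=p/\mathbb E[h^2]$. For Nakagami-$m$ fading, $\mathbb E[h^2]=(m+1)/m$, so $\zeta=pm/(m+1)$. In particular, $\zeta=p/2$ for Rayleigh fading. Without fading, $\zeta=p$.

**The singular limit** [1, Corollary 3]. Let $g_\epsilon(x)=1/(\epsilon+\|x\|^\alpha)$ with $\alpha>2$, and let $d=\|u-v\|>0$. Every $x$ is at distance at least $d/2$ from $u$ or from $v$, so

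$$
g_\epsilon(x-u)\,g_\epsilon(x-v)\le(2/d)^\alpha\big(g_\epsilon(x-u)+g_\epsilon(x-v)\big).
$$

Scaling gives $\int g_\epsilon^{\,j}=\epsilon^{2/\alpha-j}\int g_1^{\,j}$ for $j=1,2$. Therefore

$$
0\le\zeta(u,v)\le\frac{2p}{\mathbb E[h^2]}\Big(\frac2d\Big)^{\alpha}\,\frac{\int g_1}{\int g_1^2}\;\epsilon,
$$

which tends to $0$ as $\epsilon\to0$.

**Link outages** [1, Section IV]. This result is logically separate from the theorem. The argument below is that of [1], and I claim no simplification of it.

Assume Rayleigh fading and add a link from the origin to $z$, where $0<g(z)<\infty$. For a threshold $\theta>0$, put $s=\theta/g(z)$, and let $S_k=\{h_{oz}(k)>sI_k(z)\}$ be the event of success in slot $k$. Given the node positions, $S_k$ and $S_l$ are independent for $k\ne l$, and each has probability

$$
\mathbb E\big[e^{-sI_k(z)}\mid\Phi\big]=\prod_{x\in\Phi}\big(1-q(x)\big),
\qquad q(x)=\frac{p\,s\,g(x-z)}{1+s\,g(x-z)} .
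$$

For Borel $f$ with $0\le f\le1$, we have $\mathbb E\prod_{x\in\Phi}(1-f(x))=\exp(-\lambda\int f)$. For simple $f$ of bounded support this is a product of Poisson generating functions, and monotone approximation gives the general case. Taking $f=q$ and $f=2q-q^2$ yields

$$
\frac{\mathbb P(S_k\cap S_l)}{\mathbb P(S_k)\,\mathbb P(S_l)}=\exp\Big(\lambda\int q^2\Big)>1 .
$$

This uses only $0<\int q<\infty$, so it also covers $g(x)=\|x\|^{-\alpha}$ with $\alpha>2$.
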